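\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb,amsthm,hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{con}[thm]{Conjecture}
\theoremstyle{remark}
\newtheorem{rem}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\d}{\,\mathrm{d}}
\newcommand{\ball}{\mathcal{B}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\mmse}{\operatorname{mmse}}

\begin{document}

\title[Kneser--Poulsen for entropy beyond Gaussian noise]{The entropic Kneser--Poulsen theorem beyond Gaussian noise and beyond contractions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Aishwarya and Li proved that contracting a random vector in $\R^n$ cannot increase any R\'enyi entropy of its sum with an independent Gaussian. We prove the same for every Gaussian scale mixture with a bounded density, at all orders $\alpha\ge\lceil n/4\rceil$. For $n\le4$ we reach all orders $\alpha\ge 1$ for every bounded noise density that is a log-convex function of $|x|^2$. This includes the Shannon entropy, and confirms for these noises a conjecture of Aishwarya and Li on channel capacity. For Gaussian noise in any dimension and $\alpha\geq1$, we strengthen the theorem to an inequality valid for arbitrary square-integrable pairs, with no Lipschitz condition; this inequality fails for $0<\alpha<1$. The proofs rest on concavity of entropy as a function of the squared distances.
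\end{abstract}

\maketitle

\section{Introduction and main results}

Many inequalities for volumes of Minkowski sums have a companion for entropies of independent sums. The best known pair, the Brunn--Minkowski and Entropy Power inequalities, was placed side by side by Costa and Cover \cite{CC}. This paper is about the companions of the following problem, in which $\ball$ is the Euclidean unit ball and a \emph{contraction} is a $1$-Lipschitz map $\R^n\to\R^n$.

\begin{con}[Kneser--Poulsen, \cite{Kneser,Poulsen}]\label{con:kp}
If $K\subseteq\R^n$ is compact, $T$ is a contraction and $r>0$, then $\vol(T[K]+r\ball)\le\vol(K+r\ball)$.
\end{con}

Csik\'os \cite{Csikos} proved this when $T$ is the end of a continuous contracting motion. Bezdek and Connelly \cite{BC} proved it in the plane, and for sets of at most $n+3$ points. The last bound was recently raised to $n+4$ by Wu and Peng \cite{WP} and to $n+5$ by Arman, Bondarenko, Prymak and Radchenko \cite{ABPR}. The conjecture is open for every $n\ge3$.

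Replacing the set by a random vector $X$ and the ball by an independent noise $W$, Aishwarya, Alam, Li, Myroshnychenko and Zatarain-Vera \cite[Question 1]{AALMZ} asked when the R\'enyi entropies satisfy
\begin{equation}\label{eq:main}
h_\alpha(T(X)+W)\le h_\alpha(X+W).
\end{equation}
For $W$ uniform on a ball and $\alpha=0$ this is Conjecture \ref{con:kp}. For a standard Gaussian vector $Z$ the answer is complete.

\begin{thm}[Aishwarya--Li, \cite{AL1,AL2}]\label{thm:AL}
If $W=\sqrt s Z$ with $s>0$, then \eqref{eq:main} holds for every $X$, every contraction $T$ and every order $\alpha$.
\end{thm}

In \cite{AL1} a first moment was assumed when $\alpha<1$. The sequel \cite{AL2} removes it and treats further functionals of the density, still with Gaussian noise. It also shows that the divergence inequality behind the original proof holds for no other smooth positive noise density when $n\ge2$, so that proof cannot be carried over.

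For other radially decreasing noises, and arbitrary $X$ and $T$, little is known once $n\ge3$. The order $\alpha=\infty$ is elementary. For an integer $\alpha\ge2$ the problem reduces to the volume of an intersection of $\alpha$ balls \cite{AALMZ}, and so \cite{ABPR} gives \eqref{eq:main} for $\alpha=2,\dots,n+5$. We know of no earlier result in this generality for the Shannon entropy, or for any non-integer order. Here we obtain such results, and we also remove the Lipschitz hypothesis from Theorem \ref{thm:AL}.

\subsubsection*{Some notation and definitions}
We write $|\cdot|$ for the Euclidean norm, $f_V$ for the density of a random vector $V$, and $\gamma=f_Z$. The noises $W$ and $Z$ are always independent of the other random variables in sight. For $\alpha\in(0,1)\cup(1,\infty)$,
\[
h_\alpha(V)=\frac1{1-\alpha}\log\int f_V^\alpha .
\]
The remaining orders are $h_0(V)=\log\vol\{f_V>0\}$, $h_\infty(V)=-\log\|f_V\|_\infty$, and the Shannon entropy $h_1(V)=h(V)=-\int f_V\log f_V$. Our densities are bounded, so $h(V)$ exists in $(-\infty,\infty]$.

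\begin{definition}
A \emph{radial noise} is a random vector $W$ in $\R^n$ with a bounded density of the form $f_W(x)=g(|x|^2/2)$. We call $g$ its \emph{profile}. It is a \emph{Gaussian mixture} if it has the law of $\sigma Z$ for a random variable $\sigma>0$. Equivalently,
\begin{equation}\label{eq:mixture}
g(u)=\int_{(0,\infty)}e^{-bu}\d\lambda(b)
\end{equation}
for a finite positive measure $\lambda$.
\end{definition}

By Bernstein's theorem, Gaussian mixtures include the densities proportional to $e^{-|x|^p}$ for $0<p\le2$, which are log-concave when $p\ge1$, and the Student densities, proportional to $(1+|x|^2)^{-a}$ for $a>n/2$. By subordination, they also include all rotationally invariant stable laws.

\subsection{The main results}
Our first theorem needs no moment condition on $X$ or on $W$.

\begin{thm}\label{thm:mixture}
Let $W$ be a Gaussian mixture in $\R^n$. For every random vector $X$ and every contraction $T$,
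\[
h_\alpha(T(X)+W)\le h_\alpha(X+W)\qquad\text{for all }\alpha\in\big[\lceil n/4\rceil,\infty\big].
\]
If such an $\alpha$ and both entropies are finite, then equality holds if and only if $T$ preserves distances on the support of $X$.
\end{thm}

Taking $W$ stable, we see that in this range of orders the heat flow in Theorem \ref{thm:AL} may be replaced by the fractional heat flow $\partial_sf=-(-\Delta)^{p/2}f$, $0<p<2$. The range is $[1,\infty]$ when $n\le4$. In those dimensions a single convexity condition can take the place of \eqref{eq:mixture}.

\begin{thm}\label{thm:four}
Let $n\le4$ and let $W$ be a radial noise in $\R^n$ with profile $g$. Then \eqref{eq:main} holds for every $X$ and every contraction $T$ in each of the following cases:
\begin{enumerate}
\item $\log g$ is convex and $1\le\alpha\le\infty$;
\item $g^{\alpha-1}$ is convex and $1<\alpha\le2$;
\item $g$ is convex and $2\le\alpha\le\infty$.
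\end{enumerate}
\end{thm}

\begin{rem}
Cases (2) and (3) allow compactly supported noise. The extreme example in (2) is the density proportional to $(1-|x|^2)_+^{1/(\alpha-1)}$. It maximises $h_\alpha$ for a given second moment \cite{LYZ}, and is thus the counterpart of the Gaussian at the order $\alpha$.
\end{rem}

The capacity of the channel $x\mapsto x+W$ on a finite alphabet $K\subset\R^n$ is $\mathcal C_W(K)=\sup_X h(X+W)-h(W)$, where $X$ runs over $K$-valued random vectors. It is conjectured in \cite{AL1} that contracting the alphabet cannot raise the capacity when $W$ is radially symmetric and log-concave. Every distribution on $T[K]$ is the image of one on $K$, so Theorem \ref{thm:four} gives the following.

\begin{cor}\label{cor:capacity}
Let $n\le4$ and let $W$ be a radial noise with a log-convex profile and $h(W)<\infty$. Then $\mathcal C_W(T[K])\le\mathcal C_W(K)$ for every finite $K\subset\R^n$ and every contraction $T$.
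\end{cor}

In particular, that conjecture holds in $\R^3$ and $\R^4$ for the densities proportional to $e^{-|x|^p}$, $1\le p\le2$.

\begin{rem}\label{rem:rank}
The dimension enters only through the dimension $d\le2n$ of the affine span of the points $(x,T(x))$, with $x$ in the support of $X$. We prove Theorem \ref{thm:mixture} whenever $\alpha\geq 1$ and $d\le n+4\lfloor\alpha\rfloor$, and Theorem \ref{thm:four} whenever $d\le n+4$. For instance, Theorem \ref{thm:four} holds in every $\R^n$ if $X$ or $T(X)$ lies in a four-dimensional subspace.
\end{rem}

We now return to Gaussian noise, in any dimension. Let $X$ and $Y$ be jointly distributed random vectors in $\R^n$, fix $s>0$, and put $f=f_{X+\sqrt sZ}$. Writing $\Var$ for the trace of the covariance matrix, define
\[
\mmse_\alpha(Y)=\frac{\int \Var\big(Y\mid X+\sqrt sZ=\xi\big)\,f(\xi)^\alpha\d\xi}{\int f(\xi)^\alpha\d\xi}.
\]
For $\alpha=1$ this is the least mean square error with which $Y$ can be estimated from $X+\sqrt sZ$.

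\begin{thm}\label{thm:gauss}
Let $1\le\alpha<\infty$. For all square-integrable $X$ and $Y$ in $\R^n$,
\begin{equation}\label{eq:gauss}
h_\alpha(Y+\sqrt sZ)-h_\alpha(X+\sqrt sZ)\le\frac{\mmse_\alpha(Y)-\mmse_\alpha(X)}{2s}.
\end{equation}
For each $\alpha\in(0,1)$ this fails for some two-valued $X$ and a multiple $Y$ of $X$.
\end{thm}

A contraction does not increase any conditional variance. Hence for $Y=T(X)$ the right side of \eqref{eq:gauss} is nonpositive, and we recover Theorem \ref{thm:AL} for $\alpha\ge1$ with an explicit deficit. For a general map, the constraints on all pairs of points are replaced by the single inequality $\mmse_\alpha(T(X))\le\mmse_\alpha(X)$. The case $\alpha=1$ of \eqref{eq:gauss} is essentially known: it follows from the concavity of the mutual information of a linear Gaussian channel in the Gram matrix of the channel \cite{Lamarca,PP}.

\begin{rem}
The best conceivable statement is \eqref{eq:main} for all radially decreasing noises, all orders and all dimensions. We do not prove it. Our results do not cover the uniform distribution on a ball, and they leave open both Conjecture \ref{con:kp} and the majorisation conjecture of \cite{AL2}. We do not claim that the threshold $\lceil n/4\rceil$ is necessary.
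\end{rem}

\subsection{Plan of proof of the main results}
It is enough to treat finitely many points. We join them to their images by the classical motion in a larger space along which squared distances are affine in time \cite{Alexander}. A first variation formula of Csik\'os's type \cite{Csikos}, and the descent by two dimensions of Bezdek and Connelly \cite{BC}, produce a function $F(t)$ that interpolates between the two values of $\int f^\alpha$. Four extra coordinates are also used in \cite{WP,ABPR}, where one studies two derivatives with respect to the squared radii.

The formula for $F'$ has an evident sign only if the motion needs at most two extra coordinates. We instead differentiate a second time along the motion. The integrand of $F''$ is then the \emph{square} of a differential operator applied to $f^\alpha$ (Proposition \ref{prop:F}), and Propositions \ref{prop:sos} and \ref{prop:four} show that it is nonnegative. So $F$ is convex, and the sign of $F'$ is needed only at $t=0$, where the points lie in $\R^n$. Section \ref{sec:proofs} assembles these facts and passes to the limit.

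\section{Preparation: moving points, squares of differential operators}\label{sec:prep}

Fix points $x_1,\dots,x_k$ and $y_1,\dots,y_k$ in $\R^n$, not necessarily distinct, and put
\[
\delta_{ij}=|x_i-x_j|^2-|y_i-y_j|^2 .
\]
No sign is assumed for these numbers unless we say so. On functions of $\ell=(\ell_1,\dots,\ell_k)$ we use the commuting operators
\[
S=-\sum_i\partial_i,\qquad L=\frac14\sum_{i,j}\delta_{ij}\,\partial_i\partial_j .
\]
Call a smooth function $\Psi$ on $[0,\infty)^k$ \emph{admissible} if, for some $c>0$, it and each of its derivatives is $O(e^{-c\min_i\ell_i})$. For such a function and points $z=(z_1,\dots,z_k)$ in $\R^D$, set
\[
J_D[\Psi](z)=(2\pi)^{-D/2}\int_{\R^D}\Psi\Big(\tfrac12|\xi-z_1|^2,\dots,\tfrac12|\xi-z_k|^2\Big)\d\xi .
\]
This is continuous in $z$ and invariant under rigid motions, so it depends on $z$ only through the distances $|z_i-z_j|$. We regard $\R^D$ as a subspace of $\R^{D+2}$.

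By a \emph{motion} in $\R^D$ we mean curves $z_i:[0,1]\to\R^D$, continuous on $[0,1]$ and smooth on $(0,1)$, such that
\begin{equation}\label{eq:motion}
|z_i(t)-z_j(t)|^2=|x_i-x_j|^2-t\,\delta_{ij}.
\end{equation}
A motion exists as soon as $D\ge d$, where $d\le 2n$ is the dimension of the affine span of the points $(x_i,y_i)$. Indeed, after a translation these points lie in a $d$-dimensional linear subspace $E$ of $\R^n\times\R^n$. Let $Q_t$ be the symmetric operator on $E$ with quadratic form $(x,y)\mapsto(1-t)|x|^2+t|y|^2$. It is positive definite for $0<t<1$, and $z_i(t)=Q_t^{1/2}(x_i,y_i)$ is a motion in $E$.

The next two identities are the smooth forms of the formulas of Bezdek--Connelly and Csik\'os.

\begin{prop}\label{prop:calculus}
Let $\Psi$ be admissible.
\begin{enumerate}
\item For points $z$ in $\R^D$ we have $J_{D+2}[S\Psi](z)=J_D[\Psi](z)$.
\item Along a motion in $\R^D$, the function $J_D[S\Psi](z(t))$ is $C^1$ on $[0,1]$, with derivative $J_D[L\Psi](z(t))$.
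\end{enumerate}
\end{prop}

\begin{proof}
The last two coordinates $\eta$ of a point of $\R^{D+2}$ add $|\eta|^2/2$ to every $\ell_i$. With $\mathbf 1=(1,\dots,1)$, polar coordinates give
\[
\frac1{2\pi}\int_{\R^2}(S\Psi)\big(\ell+\tfrac12|\eta|^2\mathbf 1\big)\d\eta=-\int_0^\infty\frac{\mathrm d}{\mathrm dr}\Psi(\ell+r\mathbf 1)\d r=\Psi(\ell).
\]
This proves (1).

For (2), let $0<t<1$ and evaluate all derivatives of $\Psi$ at $\ell_i=|\xi-z_i(t)|^2/2$. Admissibility allows us to differentiate under the integral sign:
\[
\frac{\mathrm d}{\mathrm dt}\int S\Psi\d\xi=\sum_{i,j}\int\partial_i\partial_j\Psi\,\langle\xi-z_i,\dot z_i\rangle\d\xi .
\]
The field $\sum_i(\partial_i\Psi)\dot z_i$ decays rapidly, so the integral of its divergence vanishes:
\[
0=\sum_{i,j}\int\partial_i\partial_j\Psi\,\langle\xi-z_j,\dot z_i\rangle\d\xi .
\]
Subtract, and symmetrise in $i$ and $j$. The coefficient of $\partial_i\partial_j\Psi$ becomes $-\frac12\langle z_i-z_j,\dot z_i-\dot z_j\rangle$, which equals $\delta_{ij}/4$ by \eqref{eq:motion}. This gives the derivative on $(0,1)$. It extends to the endpoints because $J_D[S\Psi](z(t))$ and $J_D[L\Psi](z(t))$ are continuous on $[0,1]$.
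\end{proof}

\begin{prop}\label{prop:F}
Let $\Phi$ be admissible, let $m\ge1$ be an integer with $d\le n+4m$, and let $z(t)$ be a motion in $\R^{n+4m}$. Then $F(t)=J_{n+4m}[S^{2m}\Phi](z(t))$ is $C^2$ on $[0,1]$, with
\begin{equation}\label{eq:derivatives}
F^{(j)}(t)=J_{n+4m}\big[S^{2m-j}L^j\Phi\big](z(t)),\qquad j=0,1,2,
\end{equation}
and
\begin{equation}\label{eq:ends}
F(0)=J_n[\Phi](x),\qquad F(1)=J_n[\Phi](y),\qquad F'(0)=J_{n+2}[L\Phi](x).
\end{equation}
Moreover, for every $c\in\R$,
\begin{equation}\label{eq:square}
\big(e^{-ct}F(t)\big)''=e^{-ct}J_{n+4m}\big[P_c^2\,\Phi\big](z(t)),\qquad\text{where }P_c=S^{m-1}(L-cS).
\end{equation}
\end{prop}

\begin{proof}
Two applications of Proposition \ref{prop:calculus}(2) give \eqref{eq:derivatives}. The configurations $z(0)$ and $z(1)$ are congruent to $x$ and $y$. Applying Proposition \ref{prop:calculus}(1) $2m$ times gives $F(0)$ and $F(1)$, and applying it $2m-1$ times gives $F'(0)$. Finally, the left side of \eqref{eq:square} is $e^{-ct}(F''-2cF'+c^2F)$, and \eqref{eq:derivatives} identifies it with the right side.
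\end{proof}

Call $g:[0,\infty)\to(0,\infty)$ \emph{regular} if it is smooth and nonincreasing, decays exponentially, and satisfies $|g^{(j)}|\le C_jg$ for every $j$. No normalisation is imposed. Positive linear combinations and positive powers of regular functions are regular. Given a regular $g$, weights $w_i>0$ with sum $1$, and $\alpha>1$, we shall always take
\begin{equation}\label{eq:Phi}
\Phi=\rho^\alpha,\qquad\text{where }\rho(\ell)=\sum_iw_i\,g(\ell_i).
\end{equation}
Every derivative of $\Phi$ is bounded by a multiple of $\Phi$, so $\Phi$ is admissible. Since $\delta_{ii}=0$,
\begin{equation}\label{eq:LPhi}
L\Phi=\frac{\alpha(\alpha-1)}4\,\rho^{\alpha-2}\sum_{i,j}\delta_{ij}\,w_iw_j\,g'(\ell_i)g'(\ell_j).
\end{equation}
In particular $F'(0)\ge0$ when all the $\delta_{ij}$ are nonnegative.

The next proposition gives the sign of \eqref{eq:square}. It says that a fractional power of a Laplace transform behaves like a Laplace transform up to a certain order. The same phenomenon underlies the theorem of FitzGerald and Horn on Hadamard powers \cite{FH} and Grigoriev's degree bound for the knapsack problem \cite{Grigoriev}. We give a direct proof of the form that we need.

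\begin{prop}\label{prop:sos}
Let $g$ be given by \eqref{eq:mixture}, where $\lambda\ne0$ has compact support in $(0,\infty)$, and let $\Phi$ be as in \eqref{eq:Phi}. If $P$ is a differential operator with constant real coefficients, of order $q\le\alpha+1$, then $P^2\Phi\ge0$.
\end{prop}

\begin{proof}
We have $\rho(\ell)=\int e^{-\langle b,\ell\rangle}\d\nu(b)$ for a compactly supported positive measure $\nu$ on $\R^k$, carried by the coordinate axes. This formula extends $\rho$ and $\Phi$ smoothly to $\R^k$. Fix $\ell$, and let $B$ be a random vector whose law is proportional to $e^{-\langle b,\ell\rangle}\d\nu(b)$. For $\xi\in\R^k$ put
\[
M(\xi)=\E e^{-\langle B,\xi\rangle},\qquad u(\xi,b)=\frac{e^{-\langle b,\xi\rangle}}{M(\xi)}-1,\qquad r(\xi,\eta)=\E\big[u(\xi,B)u(\eta,B)\big].
\]
Then $u(0,b)=0$ and $\E u(\xi,B)=0$. The second identity gives $M(\xi+\eta)=M(\xi)M(\eta)(1+r(\xi,\eta))$, so
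\[
\Phi(\ell+\xi+\eta)=\Phi(\ell)\,M(\xi)^\alpha M(\eta)^\alpha\big(1+r(\xi,\eta)\big)^\alpha .
\]
Apply $P$ in the variable $\xi$ and in the variable $\eta$, and set $\xi=\eta=0$. The left side gives $P^2\Phi(\ell)$. On the right, write $(1+r)^\alpha=\sum_{j=0}^q\binom\alpha jr^j+r^{q+1}\theta(r)$, with $\theta$ smooth near $0$. Because $r(0,\eta)=0$, the remainder vanishes to order $q+1$ at $\xi=0$ and contributes nothing.

Let $B_1,B_2,\dots$ be independent copies of $B$, and put $G_j(\xi)=M(\xi)^\alpha\prod_{i=1}^ju(\xi,B_i)$. Then $M(\xi)^\alpha M(\eta)^\alpha r(\xi,\eta)^j=\E[G_j(\xi)G_j(\eta)]$. As $B$ is bounded, we may differentiate under the expectation to get
\[
P^2\Phi(\ell)=\Phi(\ell)\sum_{j=0}^q\binom\alpha j\,\E\Big[\big((PG_j)(0)\big)^2\Big].
\]
All these binomial coefficients are nonnegative, since $\alpha\ge q-1$.
\end{proof}

For $m=1$ only two derivatives of $g$ occur, and a convexity condition is enough.

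\begin{prop}\label{prop:four}
Let $g$ be regular and let $\Phi$ be as in \eqref{eq:Phi}.
\begin{enumerate}
\item If $1<\alpha\le2$ and $(g^{\alpha-1})''>0$, then $L^2\Phi\ge0$.
\item If $\alpha\ge2$, $g''\ge0$ and all $\delta_{ij}\ge0$, then $SL\Phi\ge0$.
\end{enumerate}
\end{prop}

\begin{proof}
In case (2), each term of \eqref{eq:LPhi} is a nonnegative constant times the product of $\rho^{\alpha-2}$, $-g'(\ell_i)$ and $-g'(\ell_j)$. These three factors are nonnegative and nonincreasing in every variable, which proves the claim.

For (1), put
\[
U(\rho)=\rho^\alpha,\qquad\tau=2-\alpha\in[0,1),\qquad a_i=w_ig'(\ell_i),\qquad c_i=w_ig''(\ell_i).
\]
The hypothesis reads $gg''>\tau g'^2$; in particular $c_i>0$. Let $Q=\sum_{i,j}\delta_{ij}a_ia_j$, so that $4L\Phi=U''(\rho)Q$. We have $\partial_i\rho=a_i$ and $\partial_iQ=2c_i\sum_j\delta_{ij}a_j$. For $i\ne j$ we have $\partial_i\partial_j\rho=0$ and $\partial_i\partial_jQ=2\delta_{ij}c_ic_j$. Only such pairs occur in $L$, so
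\[
16L^2\Phi=U''''Q^2+4U'''\sum_ic_i\Big(\sum_j\delta_{ij}a_j\Big)^2+2U''\sum_{i,j}\delta_{ij}^2c_ic_j .
\]
Introduce the symmetric matrices $A$ and $R$ and the vector $v$ by
\[
A_{ij}=\sqrt{c_ic_j}\,\delta_{ij},\qquad v_i=\frac{a_i}{\sqrt{c_i\rho}},\qquad R=I-\tau vv^{\mathsf T}.
\]
Using $U'''=-\tau U''/\rho$ and $U''''=\tau(\tau+1)U''/\rho^2$, we obtain
\begin{align*}
\frac{16L^2\Phi}{U''}&=\tau(\tau+1)\langle Av,v\rangle^2-4\tau|Av|^2+2\tr (A^2)\\
&=2\tr(ARAR)+\tau(1-\tau)\langle Av,v\rangle^2 .
\end{align*}
The hypothesis gives $\tau a_i^2/c_i\le w_ig(\ell_i)$. Summing over $i$ shows that $\tau|v|^2\le1$, so $R$ is positive semidefinite. Hence $\tr(ARAR)=\tr\big((R^{1/2}AR^{1/2})^2\big)\ge0$. Since $U''>0$, the proof is complete.
\end{proof}

It remains to record the limiting arguments. For a profile $g$, normalised or not, and $1<\alpha<\infty$, write
\[
\mathcal E_g(X)=\int_{\R^n}\Big(\E\, g\big(\tfrac12|\xi-X|^2\big)\Big)^\alpha\d\xi .
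\]
If $g$ is the profile of $W$, then \eqref{eq:main} says that $\mathcal E_g(T(X))\ge\mathcal E_g(X)$. If $g$ is regular and $(X,Y)$ equals $(x_i,y_i)$ with probability $w_i$, then \eqref{eq:ends} gives
\begin{equation}\label{eq:EF}
\mathcal E_g(X)=(2\pi)^{n/2}F(0),\qquad\mathcal E_g(Y)=(2\pi)^{n/2}F(1).
\end{equation}

\begin{prop}\label{prop:limits}
\begin{enumerate}
\item If $\varphi=g(|\cdot|^2/2)$ lies in $L^\alpha(\R^n)$ and $X_k\to X$ almost surely, then $\mathcal E_g(X_k)\to\mathcal E_g(X)$.
\item If $V$ has a bounded density, then $h_\alpha(V)\to h(V)$ as $\alpha\downarrow1$, and $h_\alpha(V)\to h_\infty(V)$ as $\alpha\to\infty$.
\end{enumerate}
\end{prop}

\begin{proof}
By Minkowski's inequality,
\[
\big|\mathcal E_g(X_k)^{1/\alpha}-\mathcal E_g(X)^{1/\alpha}\big|\le\E\|\varphi(\cdot-X_k)-\varphi(\cdot-X)\|_\alpha .
\]
This tends to $0$ by continuity of translations in $L^\alpha$ and bounded convergence.

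For (2), rescale so that $f=f_V\le1$. As $\alpha\downarrow1$, monotone convergence gives $\int f^\alpha\to1$ and
\[
\frac{1-\int f^\alpha}{\alpha-1}=\int f\,\frac{1-f^{\alpha-1}}{\alpha-1}\longrightarrow-\int f\log f .
\]
The first limit follows. The second is the fact that $\|f\|_\alpha\to\|f\|_\infty$.
\end{proof}

\section{Proof of the main theorems}\label{sec:proofs}

In the first two proofs we work under the weaker hypotheses of Remark \ref{rem:rank}. We let $X_k\to X$ almost surely, where each $X_k$ takes finitely many values, all in the support of $X$. Then $T(X_k)\to T(X)$ almost surely, and the number $d$ for $X_k$ is at most that for $X$.

\begin{proof}[Proof of Theorem \ref{thm:mixture}]
Let $1<\alpha<\infty$ and $m=\lfloor\alpha\rfloor$, so that $d\le n+4m$. Suppose first that $\lambda$ has compact support in $(0,\infty)$, which makes $g$ regular, and that $X$ takes finitely many values $x_i$ with probabilities $w_i$. Put $y_i=T(x_i)$.

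The operator $P_c$ has order at most $m+1\le\alpha+1$. By \eqref{eq:square} and Proposition \ref{prop:sos}, the function $e^{-ct}F(t)$ is convex for every $c$. For $c=F'(0)/F(0)$ its derivative at $0$ vanishes, so its value at $1$ is at least its value at $0$. That is,
\begin{equation}\label{eq:tangent}
\log F(1)\ge\log F(0)+\frac{F'(0)}{F(0)} .
\end{equation}

Let $X'$ be an independent copy of $X$. Define $\delta(x,x')=|x-x'|^2-|T(x)-T(x')|^2\ge0$ and
\[
\kappa(x,x')=\int_{\R^{n+2}}\Big(\E\, g\big(\tfrac12|\xi-X|^2\big)\Big)^{\alpha-2}g'\big(\tfrac12|\xi-x|^2\big)\,g'\big(\tfrac12|\xi-x'|^2\big)\d\xi .
\]
Since $g'<0$, we have $\kappa>0$. By \eqref{eq:ends}, \eqref{eq:LPhi} and \eqref{eq:EF}, inequality \eqref{eq:tangent} becomes
\begin{equation}\label{eq:deficit}
\frac{\log\mathcal E_g(T(X))}{\alpha-1}\ge\frac{\log\mathcal E_g(X)}{\alpha-1}+\frac{\alpha}{8\pi\,\mathcal E_g(X)}\,\E\big[\delta(X,X')\,\kappa(X,X')\big].
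\end{equation}

We now pass to the limit three times. Each time, the integrand in the last term of \eqref{eq:deficit} is nonnegative and converges almost everywhere, so Fatou's lemma applies to that term.

First, apply \eqref{eq:deficit} to $X_k$. Proposition \ref{prop:limits}(1) extends it to arbitrary $X$. Next, for a general $\lambda$, apply it to the restriction of $\lambda$ to $[1/N,N]$ and let $N\to\infty$. By monotone convergence the profiles, their derivatives on $(0,\infty)$, and the quantities $\mathcal E$ all converge. The limits of the latter are finite because $f_W$ is bounded. Thus
\begin{equation}\label{eq:deficit2}
h_\alpha(T(X)+W)+\frac{\alpha}{8\pi\int f_{X+W}^\alpha}\,\E\big[\delta(X,X')\,\kappa(X,X')\big]\le h_\alpha(X+W).
\end{equation}
Finally, if $d\le n+4$ then \eqref{eq:deficit2} holds for all finite $\alpha>1$, and Proposition \ref{prop:limits}(2) extends it to $\alpha=1$.

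Dropping the middle term proves the inequality for finite $\alpha$, and $\alpha=\infty$ follows in the limit. If the two entropies in \eqref{eq:deficit2} are finite and equal, then $\delta(X,X')=0$ almost surely. By continuity, $T$ preserves distances on the support of $X$. Conversely, such a map agrees on the support with a rigid motion, and equality follows from the rotational invariance of $W$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:four}]
Every positive power of a log-convex function is convex. By Proposition \ref{prop:limits}(2), it is therefore enough to treat $1<\alpha<\infty$ under the assumption that $\psi=g^\beta$ is convex, where $\beta=\min\{\alpha-1,1\}$. We must show that $\mathcal E_g(T(X))\ge\mathcal E_g(X)$.

We first reduce to a regular profile. Since $\psi$ is convex and $f_W$ is integrable, $\psi$ decreases to $0$ at infinity. On $(0,\infty)$ it is thus an increasing limit of functions each of which is the maximum of $0$ and finitely many supporting lines of negative slope. By monotone convergence we may assume that $\psi$ is such a function, that is, a finite sum
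\[
\psi(u)=\sum_l p_l\,(r_l-u)_+,\qquad p_l>0 .
\]
As $\varepsilon\downarrow0$, the functions
\[
\psi_\varepsilon(u)=\sum_lp_l\,\varepsilon\log\big(1+e^{(r_l-u)/\varepsilon}\big)
\]
decrease to $\psi$, and they satisfy $\psi_\varepsilon''>0$. They are regular, because each derivative of $\log(1+e^x)$ is bounded by a constant times $e^x/(1+e^x)\le\log(1+e^x)$. By dominated convergence we may replace $g$ by $\psi_\varepsilon^{1/\beta}$. So we assume that $g$ is regular and $(g^\beta)''>0$.

By Proposition \ref{prop:limits}(1) we may also assume that $X$ takes finitely many values $x_i$. Put $y_i=T(x_i)$, so that $\delta_{ij}\ge0$, and apply Proposition \ref{prop:F} with $m=1$. If $\alpha\le2$, Proposition \ref{prop:four}(1) gives $F''\ge0$, while \eqref{eq:ends} and \eqref{eq:LPhi} give $F'(0)\ge0$. If $\alpha\ge2$, Proposition \ref{prop:four}(2) gives $F'\ge0$ directly. In both cases $F(1)\ge F(0)$, which by \eqref{eq:EF} is the required inequality.
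\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:gauss}]
Dividing $X$ and $Y$ by $\sqrt s$, we may take $s=1$. Let $\alpha>1$, and suppose first that $(X,Y)$ takes finitely many values $(x_i,y_i)$ with probabilities $w_i$. The numbers $\delta_{ij}$ may now have either sign. Use the profile $g(u)=(2\pi)^{-n/2}e^{-u}$ and any integer $m\ge n/4$.

For this profile $S\Phi=\alpha\Phi$, and so
\[
P_c^2\,\Phi=\alpha^{2m-2}(L-cS)^2\Phi .
\]
As $L-cS$ has order at most $2\le\alpha+1$, Proposition \ref{prop:sos} shows that this is nonnegative. Hence \eqref{eq:tangent} holds in every dimension.

Likewise $SL\Phi=\alpha L\Phi$, so Proposition \ref{prop:calculus}(1) gives $F'(0)=\alpha^{-1}J_n[L\Phi](x)$. Let $f=f_{X+Z}$, and let $\pi_i(\xi)=w_i\gamma(\xi-x_i)/f(\xi)$ be the conditional probability of the index $i$ given $X+Z=\xi$. Then
\[
\sum_{i,j}\delta_{ij}\pi_i(\xi)\pi_j(\xi)=2\Var(X\mid X+Z=\xi)-2\Var(Y\mid X+Z=\xi).
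\]
Together with \eqref{eq:LPhi}, this yields
\[
\frac{F'(0)}{F(0)}=\frac{\alpha-1}4\cdot\frac{\int f^\alpha\sum_{i,j}\delta_{ij}\pi_i\pi_j}{\int f^\alpha}=\frac{\alpha-1}2\big(\mmse_\alpha(X)-\mmse_\alpha(Y)\big).
\]
Dividing \eqref{eq:tangent} by $1-\alpha$ gives \eqref{eq:gauss}.

In general, choose finitely valued pairs $(X_k,Y_k)$ that converge to $(X,Y)$ almost surely and in $L^2$. The entropies converge by Proposition \ref{prop:limits}(1). Put $f_k=f_{X_k+Z}\le1$. The formula
\[
\Var(Y_k\mid X_k+Z=\xi)=\frac{\E[|Y_k|^2\gamma(\xi-X_k)]}{f_k(\xi)}-\frac{|\E[Y_k\gamma(\xi-X_k)]|^2}{f_k(\xi)^2}
\]
shows that these conditional variances converge pointwise. It also shows that their products with $f_k^\alpha$ are at most $\E[|Y_k|^2\gamma(\xi-X_k)]$. These majorants converge pointwise, and their integrals $\E|Y_k|^2$ converge to the integral $\E|Y|^2$ of their limit. By the generalised dominated convergence theorem, the numerators in the definition of $\mmse_\alpha(Y)$ converge. The same holds for $X$, and the denominators converge by Proposition \ref{prop:limits}(1). This proves \eqref{eq:gauss} for $\alpha>1$. Letting $\alpha\downarrow1$, with $f^\alpha\le f$ and Proposition \ref{prop:limits}(2), gives the case $\alpha=1$.

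Finally, fix $\alpha\in(0,1)$ and a unit vector $e$. Let $X$ equal $\sqrt r\,e$ with probability $\varepsilon$ and $0$ otherwise, and put $H_\varepsilon(r)=h_\alpha(X+Z)$. Suppose that \eqref{eq:gauss} held for all these $X$ and all their multiples $Y$. Then $H_\varepsilon$ would be touched from above by an affine function at every $r>0$, and so it would be concave. The integrand in
\[
\int\big((1-\varepsilon)\gamma(\xi)+\varepsilon\gamma(\xi-\sqrt r\,e)\big)^\alpha\d\xi
\]
is concave in $\varepsilon$, so monotone convergence lets us differentiate at $\varepsilon=0$:
\begin{align*}
\lim_{\varepsilon\downarrow0}\frac{H_\varepsilon(r)-h_\alpha(Z)}\varepsilon
&=\frac\alpha{1-\alpha}\left(\frac{\int\gamma(\xi)^{\alpha-1}\gamma(\xi-\sqrt r\,e)\d\xi}{\int\gamma^\alpha}-1\right)\\
&=\frac\alpha{1-\alpha}\Big(e^{(1-\alpha)r/(2\alpha)}-1\Big).
\end{align*}
This is strictly convex in $r$, whereas a pointwise limit of concave functions is concave. Hence \eqref{eq:gauss} fails at the order $\alpha$.
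\end{proof}

\end{document}
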